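\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.0in]{geometry}
\usepackage{cite}
\DeclareMathOperator{\SNR}{\mathsf{SNR}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Fundamental Limits of Wireless Caching to Within Half a File:\\
Switching Demands and Segment-Wise Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a cache-aided Gaussian broadcast channel that carries both cacheable
content and uncacheable private messages. When each user stores a fraction $\mu$ of
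the library, coded multicasting serves any number of users with a load of at most
$1/\mu-1$ files. For small $\mu$, known converse bounds are about half of this value.
We show that the load is at least $1/\mu-3/2-o(1)$ as the numbers of users and files
grow, in two settings where files are divided into segments of $b$ bits. In the first,
users may switch files between segments, and the code is completely arbitrary. In the
second, each user requests one file, the placement applies arbitrary maps across the
whole library to each segment, and the delivery is arbitrary. The segment length may be
any constant, and may grow sublogarithmically in the numbers of users and files. When
many users share the weakest channel, this determines the delay-rate trade-off to within
half a file at every SNR, and shows that uncoded placement with separate channel coding
is asymptotically optimal for small caches. The converse rests on a new step that
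resamples past demands and transmissions from a posterior distribution. The case of
one file per user with unrestricted placement remains open.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Caches let a single transmission be useful to users who want different files. Maddah-Ali
and Niesen \cite{MN14,MN15} showed that, with caches holding a fraction $\mu$ of the
library, a \emph{load} of at most
\begin{equation}
\label{eq:MN}
\frac{1-\mu}{\mu}=\frac1\mu-1
\end{equation}
files suffices however many users there are. Their caches hold uncoded bits. Whether a
different kind of code can do substantially better is a central question of the subject.

\subsection{The factor of two}
The optimal load is known under uncoded placement \cite{Wan16,Yu18}. Coding across files
in the caches can lower it \cite{Chen16,Tian18,Gomez18}. For general codes, Yu,
Maddah-Ali and Avestimehr \cite{Yu19} bounded the gain by a factor of $2.00884$. For
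large libraries they obtained a factor of $2$, with equality of the bounds for up to
five users and for caches holding about half the library or more. For small caches and
many users, their bounds behave as $1/(2\mu)$.

This uncertainty carries over to wireless networks. Joudeh, Lampiris, Elia and Caire
\cite{Joudeh20} studied the degraded Gaussian broadcast channel (GBC) with mixed
cacheable and uncacheable traffic. They showed that a scheme which separates caching
from channel coding has a delay within a factor of $2.01$ of the optimum in the
generalized degrees of freedom (GDoF) limit. At finite SNR there is a further gap of $2$
bits in the uncacheable rates. The factor $2.01$ is inherited from \cite{Yu19}. It leaves
open whether the scheme wastes half of the delivery time.

\subsection{Considered settings and approach}
\label{subsec:approach}
We divide each file into $n$ segments of $b$ bits and let $n\to\infty$. With
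\emph{switching demands}, a user may request each segment from a different file. This is
the request model of Wang, Lim and Gastpar \cite{WLG16,LWG17}, and we place no
restriction on the code. With \emph{static demands}, a user requests one file, as in
\cite{MN14,Joudeh20}. There we require the placement to treat segments separately, while
allowing any nonlinear coding across the files.

The following outline explains the proof. Reveal transmissions for random demands one
after another. Each costs at most the load $L$ in library entropy. Each also reveals,
about a cache, roughly as much information as remains unknown in a typical file. After
$\beta N$ transmissions, where $N$ is the number of files, that remaining fraction is at
least $1-\beta L$. Integrating over $\beta$ suggests $\mu\ge 1/(2L)$. The factor of two is
lost because transmissions might disclose parts of individual files.

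We turn such disclosure to our advantage. We summarize the past by the posterior
distributions of the individual segments. We then draw the next transmission, \emph{along
with its demands}, by resampling a past one given the library and this summary. The more
the past has disclosed about individual files, the less the resampled transmission costs.
The summary is short compared with the demands of many users. Most users' resampled
demands are therefore still nearly fresh, and the transmission remains informative about
their caches.

\subsection{Overview of contributions and related works}
Our main result (Theorem~\ref{thm:main}, Section~\ref{sec:main}) bounds the optimal
delay from both sides, with loads $1/\mu-3/2-o(1)$ and $1/\mu-1$ and an explicit
finite-SNR channel term. Theorem~\ref{thm:small} shows that the multiplicative gap in the
load tends to $1$ whenever $\mu\to0$ and both $\mu K$ and $\mu N$ grow, where $K$ is the
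number of users and $b$ is fixed. Both results follow from a converse for the noiseless
shared link (Theorem~\ref{thm:link}, Section~\ref{sec:link}).

\textbf{Related works:} For switching demands, \cite{LWG17} gives a factor of $4$ under
uniform requests, and the bounds of \cite{Yu19} apply to the worst case. Neither yields
the leading constant for small $\mu$. For static demands, our class of placements contains
all uncoded placements, as well as bitwise sums across files such as those of
\cite{Chen16}. Our converse is thus stronger than those of \cite{Yu19,Joudeh20} for
small $\mu$, but in the static setting it covers fewer codes.

Several ingredients are known. The achievability combines \cite{MN15} with superposition
coding, following the separation approach of \cite{Joudeh20}, and is not new. Drawing a
conditionally independent copy is the device behind the non-Shannon inequality of Zhang
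and Yeung \cite{ZY98}. Summarizing a distribution by its marginals is in the spirit of
mean-field decompositions \cite{Austin20}, and our Lemma~\ref{lem:resample} resembles the
replica formula for mutual information \cite{GV05}. We also use Baranyai's theorem
\cite{Baranyai75}, a Shearer-type inequality \cite{CGFS86}, a one-sided moment bound as in
\cite{Maurer03}, and Bergmans' converse \cite{Bergmans74}.

\subsection{Notation}
We write $[z]=\{1,\ldots,z\}$ and $(x)^+=\max\{x,0\}$. Logarithms are to base $2$. A
subscript $<i$ denotes the entries that precede entry $i$. Apart from channel signals,
all random variables take finitely many values.

\section{Problem Setting}
\label{sec:setting}
A transmitter serves $K$ users and holds $N$ files of $B=nb$ bits. Segment $i\in[n]$ of
file $m\in[N]$ is $F_{i,m}\in\{0,1\}^b$. The segments are independent and uniform, and
$\bF$ denotes the whole library. A \emph{demand vector} $d\in[N]^n$ asks for
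\[
F[d]\triangleq(F_{1,d_1},\ldots,F_{n,d_n}).
\]
Before the demands are known, user $k$ stores a function $U_k$ of $\bF$ that takes at
most $2^{\mu NB}$ values, where $\mu\in(0,1)$.

\subsection{Physical channel}
Over $T$ channel uses, user $k$ receives $Y_k^T=h_kX^T+Z_k^T$. The noise is i.i.d.\
circularly symmetric complex Gaussian with unit variance, and $\|X^T\|^2\le T$. We put
$\SNR_k=|h_k|^2$ and assume $0<\SNR_1\le\cdots\le\SNR_K$.

\subsection{Codes, rates and delay}
User $k$ wants the content specified by its demand vector, and an uncacheable message
$W_k$ that is uniform on $[2^{\lfloor TR_k\rfloor}]$. The messages are independent of
each other and of $\bF$. All demands are known to all nodes at delivery. The input $X^T$
is any function of the library, the messages and the demands. Each decoder is any
function of its channel output, its cache and the demands.

\begin{definition}
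\label{def:settings}
We consider two settings.
\begin{enumerate}
\item \emph{Switching demands.} All demand vectors are admissible, and the caches are
arbitrary.
\item \emph{Static demands with segment-wise placement.} Only constant demand vectors are
admissible, and
\[
U_k=\big(\phi_{k,i}(F_{i,1},\ldots,F_{i,N}):i\in[n]\big),
\]
where the maps $\phi_{k,i}$ are arbitrary and may differ across users and segments.
\end{enumerate}
\end{definition}

Fix $K$, $N$ and $b$, and let $\bR=(R_1,\ldots,R_K)$. The pair $(\cT,\bR)$ is
\emph{achievable} if there are codes with $n\to\infty$ and $T/B\to\cT$ whose error
probability, maximized over users and admissible demands, tends to zero. The optimal
delay $\cT^\star(\bR)$ is the infimum of such $\cT$.

\section{Main Results and Insights}
\label{sec:main}
We first define the channel term.

\begin{definition}
For $s\in[K]$, and with the convention $\SNR_{K+1}^{-1}=0$, let
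\begin{equation}
\label{eq:Cs}
C_s(\bR)\triangleq\log\frac{1+\SNR_s^{-1}}
{\sum_{k=s}^{K}\big(\SNR_k^{-1}-\SNR_{k+1}^{-1}\big)\,2^{R_1+\cdots+R_k}}.
\end{equation}
\end{definition}

When positive, $C_1(\bR)$ is the largest common-message rate that the GBC supports
alongside private rates $\bR$. The quantity $C_s(\bR)\ge C_1(\bR)$ is the same rate after
raising the SNRs of users $1,\ldots,s-1$ to $\SNR_s$. In particular, $C_s=C_1$ if
$\SNR_s=\SNR_1$.

\begin{theorem}
\label{thm:main}
For every $\mu\in(0,1)$ and $\eta>0$ there is a constant $c=c(\mu,\eta)$ such that the
following holds in both settings of Definition~\ref{def:settings}. If $N\ge2^{cb}$,
$2^{cb}\le s\le K$ and $C_1(\bR)>0$, then
\begin{equation}
\label{eq:main}
\frac{1/\mu-3/2-\eta}{C_s(\bR)}\;\le\;\cT^\star(\bR)\;\le\;\frac{1/\mu-1}{C_1(\bR)}.
\end{equation}
\end{theorem}

The next result lets $\mu$ shrink as the network grows.

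\begin{theorem}
\label{thm:small}
For every $\epsilon\in(0,1)$ there is a constant $c=c(\epsilon)$ such that the following
holds in both settings. If $\mu\le\epsilon^2/16$, $\mu N\ge2^{cb}$, $s\le K$,
$\mu s\ge2^{cb}$ and $C_1(\bR)>0$, then
\begin{equation}
\cT^\star(\bR)\ge\frac{1-\epsilon}{\mu\,C_s(\bR)}.
\end{equation}
\end{theorem}

The upper bound is proved in Section~\ref{sec:ach}, and the lower bounds in
Sections~\ref{sec:link} and~\ref{sec:conv}. The constants do not depend on the channel,
and no relation between $K$ and $N$ is needed.

\subsection{Separation at finite SNR}
Suppose that the weakest channel is shared by $s$ users, with $s$ as in
Theorem~\ref{thm:main}. The other users may have any stronger channels. Then the two
sides of \eqref{eq:main} differ by the time needed to send $1/2+\eta$ files, with no gap
in the uncacheable rates. For example, at $\mu=0.1$ the quantity $\cT^\star C_1$ lies
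between $8.5-\eta$ and $9$. A factor-of-two guarantee relative to \eqref{eq:MN} would give
only $4.5$. Coded placement and joint source-channel coding together can therefore save
only a vanishing fraction of the delay as $\mu\to0$.

\subsection{The GDoF regime}
Let $\SNR_k=P^{\alpha_k}$ with $\alpha_k>0$, and let $P\to\infty$ with
$R_k/\log P\to r_k$. Let $\tau^\star(\mathbf r)$ be the infimum of the limits of
$\cT\log P$ over achievable pairs. From \eqref{eq:Cs},
\[
\frac{C_s(\bR)}{\log P}\;\longrightarrow\;
g_s\triangleq\min_{k\ge s}\Big(\alpha_k-\sum_{i\le k}r_i\Big).
\]
Passing to the limit in \eqref{eq:main} gives the following.

\begin{corollary}
Under the conditions of Theorem~\ref{thm:main} on $N$ and $s$, if $g_1>0$ then
\[
\frac{1/\mu-3/2-\eta}{g_s}\le\tau^\star(\mathbf r)\le\frac{1/\mu-1}{g_1}.
\]
\end{corollary}

Hence, if the bottleneck $g_1$ is attained at some user $k\ge s$, the gap in our two
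settings is $1+\mu/2+O(\mu^2+\eta\mu)$, in place of the factor $2.01$ in \cite{Joudeh20}.

\subsection{File selection networks}
In the file selection network of \cite{LWG17}, the segments are single bits, the link is
noiseless, and the requests are random. The error probability is averaged over the
requests. Our shared-link converse needs only this average.

\begin{corollary}
\label{cor:LWG}
In the file selection network with uniform requests, let the cache size be $\mu N$ files,
with $\mu$ fixed. As $\min\{K,N\}\to\infty$, the optimal update rate over all codes lies
between $1/\mu-3/2-o(1)$ and $1/\mu-1$.
\end{corollary}

\begin{remark}\textbf{(What is not proved).}
Static demands with unrestricted placement correspond to $b=B\to\infty$ with $K$ and $N$
fixed. Our results do not cover this case. They also leave a gap of half a file, and the
constants $c$ that our proof gives are very large.
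\end{remark}

\section{Shared Link with Switching Demands}
\label{sec:link}
This section contains the core of the argument. We measure the load by mutual information
so that the result applies to channel outputs.

\begin{definition}
\label{def:system}
A \emph{shared-link system} consists of the following.
\begin{itemize}
\item Caches $U_1,\ldots,U_K$, which are functions of $\bF$ with $H(U_k)\le\mu NB$.
\item Demands $\bD=(D_1,\ldots,D_K)$, which are independent, uniform on $[N]^n$ and
independent of $\bF$.
\item A signal $V$, drawn from a conditional distribution given $(\bF,\bD)$, such that
$F[D_k]$ is almost surely a function of $(V,\bD,U_k)$ for each $k$.
\end{itemize}
Its \emph{load} is $L\triangleq I(\bF;V\mid\bD)/B$.
\end{definition}

\begin{theorem}
\label{thm:link}
For every $\mu\in(0,1)$ and $\eta>0$ there is a constant $c=c(\mu,\eta)$ such that every
shared-link system with $K,N\ge2^{cb}$, and any $n$, satisfies
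\[
L\ge\frac1\mu-\frac32-\eta.
\]
\end{theorem}

Users can be dropped without changing the load, by appending their demands to $V$. We may
therefore choose $K$ below. For a random variable $S$, define the average residual
entropy of a file as
\begin{equation}
e(S)\triangleq\frac1N\sum_{i\in[n]}\sum_{m\in[N]}H(F_{i,m}\mid S)\in[0,B].
\end{equation}

\subsection{Rounds of transmissions}
Let $\ell\ge2$, and let $q\ge2\ell$ be a multiple of $\ell$. Baranyai's theorem
\cite{Baranyai75} states that the $\ell$-subsets of $[q]$ can be divided into
$\binom{q-1}{\ell-1}$ classes, each of which is a partition of $[q]$. We take
$K=\binom{q-1}{\ell-1}$ and assign one class to each user. For each $j\in[q]$, every user
then owns exactly one $\ell$-subset containing $j$.

A \emph{round} consists of $q$ sessions. For each $\ell$-subset $\cJ$, draw an
independent uniform demand vector $D_\cJ$. Its owner requests it in every session
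$j\in\cJ$. Given the library and all these vectors, generate the signals $V_1,\ldots,V_q$
of the sessions independently. Write
\[
E_j\triangleq\big(V_j,(D_\cJ:\cJ\ni j)\big),\qquad
E_\cA\triangleq(E_j:j\in\cA),\qquad E\triangleq E_{[q]}.
\]
We call the joint distribution of $(\bF,E)$ the \emph{nominal law}. Each session is an
instance of the system, so conditional independence of the signals gives
\begin{equation}
\label{eq:nominal}
I(\bF;E)\le qLB.
\end{equation}

\subsection{What a round reveals about the caches}
We need to know that a nearly fresh demand vector asks for nearly typical segments. The
proof is in Appendix~\ref{app:fresh}.

\begin{lemma}
\label{lem:fresh}
Let $Z$ and $C$ be jointly distributed with $\bF$. Let $D$ be a function of $C$ that is
uniform on $[N]^n$, and let $Z^+$ determine $(Z,D,F[D])$. Then
\[
H(F[D]\mid Z,C)\ge e(Z^+)-\frac B\ell-9b\ell\,I(C;\bF,Z).
\]
\end{lemma}

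In the next lemma, the side information $S$ may be correlated with the round in any way.

\begin{lemma}
\label{lem:round}
Let $(\bF,E)$ have the nominal law, and let $S$ be jointly distributed with it. Put
$\rho=I(\bF;E\mid S)$ and $\Gamma=I(E;S\mid\bF)$. Then
\begin{equation}
\label{eq:round}
\frac1K\sum_{k}I(U_k;E\mid S)\ge\frac qK\sum_k e(U_k,S,E)
-\frac{3qB}{\ell}-\frac{2\ell\rho}{q}-\frac{21b\ell^4\Gamma}{q}.
\end{equation}
\end{lemma}

\begin{proof}
For $j\notin\cA$, define
\[
\Delta(\cA,j)\triangleq I(\bF;E_j\mid S,E_\cA),\qquad
\Lambda(\cA,j)\triangleq I(E_j;S\mid\bF,E_\cA).
\]
Let $\Delta_a$ and $\Lambda_a$ be their averages over all pairs with $|\cA|=a$. The chain
rule along a random order of the sessions gives
\begin{equation}
\label{eq:totals}
\sum_{a=0}^{q-1}\Delta_a=\rho,\qquad\sum_{a=0}^{q-1}\Lambda_a=\Gamma.
\end{equation}

\emph{Step 1: one session.} Fix a user $k$ and a pair $(\cA,j)$. Let $\cJ$ be the subset
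owned by $k$ that contains $j$, and put $\cA'=\cA\setminus\cJ$. Let $C$ be the collection
of vectors $D_{\cJ'}$ with
\[
j\in\cJ',\qquad\cJ'\cap\cA'=\emptyset,\qquad\cJ'\cap\cA\ne\emptyset.
\]
These are the vectors that $E_j$ shares with $E_\cA$ but not with $E_{\cA'}$. Under the
nominal law, $C$ is independent of $(\bF,E_{\cA'})$, and
\begin{equation}
\label{eq:ci}
I(E_\cA;E_j\mid\bF,E_{\cA'},C)=0.
\end{equation}
Put $\iota=I(C;S\mid\bF,E_{\cA'})$ and $\Omega=(S,E_{\cA'},C)$.

Suppose first that $\cJ\cap\cA\ne\emptyset$. Then $C$ includes $D_\cJ$. The content
$G\triangleq F[D_\cJ]$ is a function of $(\bF,C)$, of $(U_k,E_j)$, and of $(U_k,E_\cA)$.
Hence
\begin{align}
I(U_k;E_j\mid S,E_\cA)
&=I(U_k,G;E_j\mid S,E_\cA)\nonumber\\
&=\Delta(\cA,j)-I(\bF;E_j\mid U_k,G,S,E_\cA)\nonumber\\
&\ge\Delta(\cA,j)-I(\bF,E_\cA;E_j\mid U_k,G,\Omega)\nonumber\\
&=\Delta(\cA,j)-I(\bF;E_j\mid U_k,G,\Omega)-I(E_\cA;E_j\mid\bF,\Omega).
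\label{eq:s1}
\end{align}
Since $C$ is part of $E_j$, and $(U_k,E_j)$ determines $G$, we have
\begin{equation}
\label{eq:s2}
I(\bF;E_j\mid U_k,G,\Omega)=I(\bF;E_j\mid\Omega)-I(U_k,G;E_j\mid\Omega)
\le\Delta(\cA',j)-H(G\mid U_k,\Omega).
\end{equation}
Expanding $I(E_\cA,S;E_j\mid\bF,E_{\cA'},C)$ in both orders and using \eqref{eq:ci} gives
\begin{equation}
\label{eq:s3}
I(E_\cA;E_j\mid\bF,\Omega)=\Lambda(\cA,j)-\big(\Lambda(\cA',j)-\iota\big).
\end{equation}
Apply Lemma~\ref{lem:fresh} with $Z=(U_k,S,E_{\cA'})$ and $Z^+=(U_k,S,E)$, for which
$I(C;\bF,Z)=\iota$. Together with \eqref{eq:s1}--\eqref{eq:s3}, it yields
\begin{multline}
\label{eq:session}
I(U_k;E_j\mid S,E_\cA)\ge\mathbf 1\{\cJ\cap\cA\ne\emptyset\}
\Big(e(U_k,S,E)-\frac B\ell\Big)\\
+\big[\Delta(\cA,j)-\Delta(\cA',j)\big]-\big[\Lambda(\cA,j)-\Lambda(\cA',j)\big]
-10b\ell\,\iota.
\end{multline}
If $\cJ\cap\cA=\emptyset$, then $\cA'=\cA$ and $C$ is empty. The right-hand side is zero,
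so \eqref{eq:session} holds in this case too.

\emph{Step 2: averaging.} Choose independently and uniformly a user $k$, a session $j$
and an order of $[q]$. Let $\cA$ be the set of sessions preceding $j$, and put $a=|\cA|$
and $a'=|\cA'|$. Then $a$ is uniform on $\{0,\ldots,q-1\}$, and $a'$ is uniform on
$\{0,\ldots,q-\ell\}$. Given $a'$, the triple $(j,\cJ,\cA')$ is uniform subject to
$j\in\cJ$ and $\cJ\cap\cA'=\emptyset$.

We multiply \eqref{eq:session} by the weight $w(a)=\min\{1,\ell(q-a)/q\}$ and take
expectations. Note that
\begin{equation}
\label{eq:weights}
w(a)\le w(a')\le w(a)+\ell^2/q,\qquad\EE[1-w(a)]\le1/\ell.
\end{equation}
By the chain rule, the left-hand side becomes at most $\frac1{qK}\sum_kI(U_k;E\mid S)$.
The event $\cJ\cap\cA=\emptyset$ has probability $1/\ell$. So the first term on the right
contributes at least $\frac1K\sum_ke(U_k,S,E)-3B/\ell$.

For the two differences, \eqref{eq:totals} and \eqref{eq:weights} give
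\begin{align}
\EE\big[w(a)\big(\Delta(\cA,j)-\Delta(\cA',j)\big)\big]
&\ge\frac1q\sum_{x=0}^{q-1}w(x)\Delta_x-\frac1{q-\ell+1}\sum_{x=0}^{q-\ell}w(x)\Delta_x
\ge-\frac{2\ell\rho}{q^2},\label{eq:dDelta}\\
\EE\big[w(a)\big(\Lambda(\cA,j)-\Lambda(\cA',j)\big)\big]
&\le\frac1q\sum_{x=0}^{q-1}w(x)\Lambda_x
-\frac1{q}\sum_{x=0}^{q-\ell}\Big(w(x)-\frac{\ell^2}q\Big)^{\!+}\Lambda_x
\le\frac{\ell^2\Gamma}{q^2}.\label{eq:dLambda}
\end{align}
The last inequality uses $w(x)\le\ell^2/q$ for $x>q-\ell$.

\emph{Step 3: the term $\iota$.} Fix $(\cA',j)$. List the vectors $D_{\cJ'}$ with
$j\in\cJ'$ and $\cJ'\cap\cA'=\emptyset$ as $D^{1},D^{2},\ldots$. They are independent of
each other and of $(\bF,E_{\cA'})$. The numbers
$\lambda_u=I(D^u;S,D^{<u}\mid\bF,E_{\cA'})$ therefore satisfy
\[
\sum_u\lambda_u\le\Lambda(\cA',j),\qquad\iota\le\sum_{u:\,D^u\in C}\lambda_u.
\]
A vector $D_{\cJ'}$ can belong to $C$ only if $\cJ'$ meets $\cJ\setminus\{j\}$. Given
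$(\cA',j)$, this has probability at most $(\ell-1)^2/(q-1-a')\le\ell^2/(q-a')$. Since
$w(a)\le w(a')\le\ell(q-a')/q$,
\begin{equation}
\label{eq:iota}
\EE[w(a)\iota]\le\frac{\ell^3}{q}\,\EE[\Lambda(\cA',j)]\le\frac{2\ell^3\Gamma}{q^2}.
\end{equation}
Combining \eqref{eq:dDelta}--\eqref{eq:iota} and multiplying by $q$ proves
\eqref{eq:round}.
\end{proof}

\subsection{Resampling past rounds}
\label{subsec:resample}
We now construct a sequence of rounds on one library. Let $z\ge2$ be an integer, to be
chosen in terms of $\mu$ and $\eta$ only. Set
\[
\ell=z^2,\qquad\kappa=2^b\log(2^{b+1}z^2+1),
\]
and let $q$ be the least multiple of $\ell$ with $q\ge21\kappa z^{11}$. Assume $N\ge zq$,
and put
\[
h=q/N\le1/z,\qquad t_0=\lceil1/(zh)\rceil,\qquad t_1=\lfloor z/h\rfloor.
\]

The \emph{state} starts from a constant $S_0$ and grows as
$S_t=(S_{t-1},E^{(t)},G^{(t)})$ for $t\le t_1$. Here $E^{(t)}$ is a round, specified
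below. The \emph{probe} $G^{(t)}$ consists of $q$ new independent uniform vectors
$d\in[N]^n$, together with their contents $F[d]$.

\emph{The summary.} For each position $(i,m)$, let $p_{i,m}$ be the posterior distribution
of $F_{i,m}$ given $S_t$. The summary $\Xi_t$ lists the integers
$\lceil2^{b+1}z^2p_{i,m}(x)\rceil$ for all $(i,m)$ and all $x\in\{0,1\}^b$. It is a
function of $S_t$. Dividing these integers by $2^b(2z^2+1)$ gives a sub-probability
distribution that is at least $p_{i,m}/(1+1/(2z^2))$. Therefore
$H(F_{i,m}\mid\Xi_t)\le H(F_{i,m}\mid S_t)+1/z^2$, and
\begin{equation}
\label{eq:summary}
H(\Xi_t)\le\kappa nN,\qquad H(\bF\mid\Xi_t)\le Ne(S_t)+NB/z^2.
\end{equation}

\emph{The rounds.} For $t\le t_0$, draw $E^{(t)}$ from the nominal law given $\bF$,
independently of the past. For $t\ge t_0$, choose $u\in[t]$ uniformly and independently.
Then draw $E^{(t+1)}$ from the conditional distribution of
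\begin{equation}
\label{eq:copy}
E^{(u)}\quad\text{given}\quad(\bF,\Xi_t,S_{u-1}),
\end{equation}
evaluated at the realized values and using new randomness. Define
\[
\rho_t=I(\bF;E^{(t)}\mid S_{t-1}),\qquad
\Gamma_t=I(E^{(t)};S_{t-1}\mid\bF),\qquad
\pi_t=I(\bF;G^{(t)}\mid S_{t-1},E^{(t)}).
\]

\begin{lemma}
\label{lem:resample}
Every pair $(\bF,E^{(t)})$ has the nominal law, and $\Gamma_t\le\kappa nN/t_0$. Moreover,
for $t_0\le t<t_1$,
\begin{equation}
\label{eq:cheap}
t\rho_{t+1}\le H(\bF\mid\Xi_t)-H(\bF\mid S_t).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde E^{(u)}$ be the sample drawn in \eqref{eq:copy} for a fixed $u$. Jointly with
$(\bF,\Xi_t,S_{u-1})$, it has the same distribution as $E^{(u)}$. Given that triple, it
is independent of $S_t$. The claim on the nominal law follows by induction. Since
$(\Xi_t,S_{u-1})$ is a function of $S_t$, we also have
\begin{align*}
I(\bF;\tilde E^{(u)}\mid S_t)&\le I(\bF;E^{(u)}\mid\Xi_t,S_{u-1}),\\
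I(\tilde E^{(u)};S_t\mid\bF)&=\Gamma_u+I(E^{(u)};\Xi_t\mid\bF,S_{u-1}).
\end{align*}
The random index is independent of $(\bF,S_t)$. So $\rho_{t+1}$ and $\Gamma_{t+1}$ are at
most the averages over $u\in[t]$ of the respective left-hand sides. The chain rule now
gives
\[
t\rho_{t+1}\le I(\bF;S_t\mid\Xi_t),\qquad
t\Gamma_{t+1}\le\sum_{u\le t}\Gamma_u+H(\Xi_t).
\]
The first inequality is \eqref{eq:cheap}. For the second, note that $\Gamma_u=0$ for
$u\le t_0$. Using \eqref{eq:summary}, induction on $t\ge t_0$ shows that
$\frac1t\sum_{u\le t}\Gamma_u\le\kappa nN(1/t_0-1/t)$ and
$\Gamma_{t+1}\le\kappa nN/t_0$.
\end{proof}

\subsection{Combining bounds}
Put $A_t=\sum_{u\le t}\rho_u$ and $\Pi_t=\sum_{u\le t}\pi_u$, so that
$H(\bF\mid S_t)=NB-A_t-\Pi_t$.

\emph{The probes.} Reveal the $qn$ segments of a probe one at a time. The file index of
each is uniform and independent of the library and of everything revealed earlier. The
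chain rule and monotonicity of conditional entropy give
\begin{equation}
\label{eq:probe}
qe(S_t)\le\pi_t\le qB,\qquad
I(U_k;G^{(t)}\mid S_{t-1},E^{(t)})\ge\pi_t-qe(U_k,S_{t-1},E^{(t)}).
\end{equation}
Let $\nu_t$ be the expected number of distinct positions probed by time $t$. Then
$\Pi_t\le b\nu_t$ and $Ne(S_t)\le b(nN-\nu_t)$. Hence
\begin{equation}
\label{eq:sigma}
\sigma_t\triangleq1-\frac{\Pi_t+Ne(S_t)}{NB}\ge0.
\end{equation}

\emph{The caches.} Apply Lemma~\ref{lem:round} with $S=S_{t-1}$, and add the last
inequality of \eqref{eq:probe} averaged over $k$. The terms $e(U_k,S_{t-1},E^{(t)})$
cancel. Summing over $t$, and using $A_{t_1}\le NB$ and Lemma~\ref{lem:resample},
\[
\mu NB\ge\frac1K\sum_kI(U_k;S_{t_1})
\ge\Pi_{t_1}-\frac{3t_1qB}{\ell}-\frac{2\ell NB}{q}
-\frac{21\ell^4\kappa\,t_1}{q\,t_0}NB.
\]
Since $t_1q\le zN$ and $t_1/t_0\le z^2$, our choice of $\ell$ and $q$ yields
\begin{equation}
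\label{eq:cache}
\Pi_{t_1}\le\mu_zNB,\qquad\mu_z\triangleq\mu+5/z.
\end{equation}

\emph{The load.} By \eqref{eq:summary}, \eqref{eq:cheap} and \eqref{eq:sigma}, we have
$t\rho_{t+1}\le A_t-(\sigma_t-z^{-2})NB$ for $t_0\le t<t_1$. Equivalently,
\[
\frac{A_{t+1}}{t+1}\le\frac{A_t}{t}-\frac{(\sigma_t-z^{-2})NB}{t(t+1)}.
\]
The first $t_0$ rounds are independent of the past given $\bF$, so \eqref{eq:nominal}
gives $A_{t_0}/t_0\le qLB$. We sum the inequalities and use $A_{t_1}\ge0$. With
$\beta_t=th$, this gives
\begin{equation}
\label{eq:load}
L\ge\sum_{t=t_0}^{t_1-1}\frac{h\,\sigma_t}{\beta_t\beta_{t+1}}-\frac1z.
\end{equation}
As $\sigma_t\ge0$, we may replace each denominator by $\max\{\beta_{t+1},\mu\}^2$. By
\eqref{eq:probe} and \eqref{eq:cache},
\[
\sigma_t\ge1-\min\{\beta_t,\mu_z\}-\frac{\pi_t}{qB},\qquad
\sum_{t\le t_1}\frac{h\,\pi_t}{qB}\le\mu_z.
\]
It follows that
\[
L\ge\sum_{t=t_0}^{t_1-1}h\,\frac{1-\min\{\beta_t,\mu_z\}}{\max\{\beta_{t+1},\mu\}^2}
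-\frac{\mu_z}{\mu^2}-\frac1z.
\]
The right-hand side depends only on $\mu$, $z$ and $h$. The sum is a Riemann sum with mesh
$h\le1/z$, over an interval whose endpoints tend to $0$ and $\infty$ as $z\to\infty$.
Uniformly in $h$, the right-hand side therefore tends to
\[
\int_0^\infty\frac{1-\min\{\beta,\mu\}}{\max\{\beta,\mu\}^2}\,d\beta-\frac1\mu
=\Big(\frac1\mu-\frac12\Big)+\frac{1-\mu}{\mu}-\frac1\mu=\frac1\mu-\frac32.
\]
Choose $z=z(\mu,\eta)$ so that the error is at most $\eta$. The proof used
$\binom{q-1}{\ell-1}\le q^{z^2}$ users and required $N\ge zq$. Both thresholds are at most
$2^{cb}$ for some $c$ depending only on $z$. This proves Theorem~\ref{thm:link}.\qed

\section{Achievability}
\label{sec:ach}
We recall the scheme of \cite{MN15}, which serves both settings.

\subsection{Cache placement and coded messages}
Partition $[n]$ into sets $\mathcal I_{\mathcal S}$, indexed by $\mathcal S\subseteq[K]$.
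For nonempty $\mathcal S$, the size of $\mathcal I_{\mathcal S}$ is
$\lfloor n\mu^{|\mathcal S|}(1-\mu)^{K-|\mathcal S|}\rfloor$. User $k$ stores the segments
of all files with indices in $\bigcup_{\mathcal S\ni k}\mathcal I_{\mathcal S}$. This
placement is segment-wise and meets the memory constraint.

For each nonempty $\mathcal S$, the transmitter forms the bitwise sum, over
$k\in\mathcal S$, of the segments that user $k$ requests with indices in
$\mathcal I_{\mathcal S\setminus\{k\}}$. Each user in $\mathcal S$ has stored all the
other summands, whatever the demand vectors are. The total length is
\[
B\,\frac{1-\mu}{\mu}\big(1-(1-\mu)^K\big)+O(1),
\]
which is below $(1/\mu-1)B$ for large $n$.

\subsection{Transmission}
We send these sums as one common message, by superposition coding with successive decoding
\cite{EGK11}. The codebook may depend on the demands. For
$1\ge p_1\ge\cdots\ge p_K=0$, this achieves a common rate $R_0$ and private rates $\bR$
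whenever
\begin{equation}
\label{eq:sup}
R_0+R_1<\log\frac{1+\SNR_1}{1+\SNR_1p_1},\qquad
R_k<\log\frac{1+\SNR_kp_{k-1}}{1+\SNR_kp_k}\quad(k\ge2).
\end{equation}
Equality in the constraints for $k\ge2$ gives the recursion
$p_{k-1}+\SNR_k^{-1}=2^{R_k}(p_k+\SNR_k^{-1})$. Its solution is
\begin{equation}
\label{eq:recursion}
2^{R_1+\cdots+R_s}\big(p_s+\SNR_s^{-1}\big)
=\sum_{k=s}^K\big(\SNR_k^{-1}-\SNR_{k+1}^{-1}\big)2^{R_1+\cdots+R_k}.
\end{equation}
Taking $s=1$ shows that every positive $R_0<C_1(\bR)$ is achievable. This proves the upper
bound in \eqref{eq:main}.

\section{Converse}
\label{sec:conv}
We convert a wireless code into a shared-link system and then apply
Theorem~\ref{thm:link}.

\subsection{From the channel to the shared link}
The first step is Bergmans' argument, given in Appendix~\ref{app:channel}.

\begin{lemma}
\label{lem:channel}
For any sequence of codes achieving $(\cT,\bR)$, and any $s\in[K]$, we have
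$I(\bF;Y_s^T)\le B\big(\cT C_s(\bR)+o(1)\big)$, uniformly over fixed admissible demands.
\end{lemma}

\begin{lemma}
\label{lem:reduce}
Let $(\cT,\bR)$ be achievable in either setting. Let $K'\le s\le K$ and $\xi>0$, and let
$Q$ be a distribution on $[N]^{K'}$. Then for some $n'$ there are caches for $K'$ users on
a library of $n'$ segments per file, each cache taking at most $2^{\mu Nn'b}$ values, and
a signal $V$ with the following property. If the per-segment demand tuples are i.i.d.\
with law $Q$, then all $K'$ users decode without error, and
\[
I(\bF;V\mid\bD)\le\big(\cT C_s(\bR)+\xi\big)n'b.
\]
\end{lemma}

\begin{proof}
Fix admissible demands $\mathbf d$ for users $1,\ldots,K'$, and constant demands for the
others. From $Y_s^T$ and independent noise, simulate the channel outputs of these $K'$
users. Let $V_{\mathbf d}$ consist of two parts. The first is a table of their content
estimates for all possible cache values. The second gives, for each user, the bitwise
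difference between its actual estimate and the requested content.

The signal $V_{\mathbf d}$ takes finitely many values and permits decoding without error.
Each difference has entropy at most $1+o(B)$ by Fano's inequality. By
Lemma~\ref{lem:channel} and data processing, a long enough code satisfies
\begin{equation}
\label{eq:Vd}
I(\bF;V_{\mathbf d})\le\big(\cT C_s(\bR)+\xi/2\big)B\qquad\text{for all admissible }
\mathbf d.
\end{equation}
For switching demands, averaging over $\mathbf d$ completes the proof.

For static demands, fix such a code. Take $u$ independent copies of each of its $n$
segment positions, so that $n'=un$, and apply $\phi_{k,i}$ to every copy of position $i$.
Each copy receives a demand tuple in $[N]^{K'}$. For $\mathbf d\in[N]^{K'}$, let
$u_{\mathbf d}$ be the minimum over $i$ of the number of copies of position $i$ with tuple
$\mathbf d$. From these copies, assemble $u_{\mathbf d}$ disjoint libraries of $n$
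segments per file, by a rule that depends only on the demands.

Given the demands, the assembled libraries are independent and uniform. Each user holds
its original cache for each of them, because the placement is segment-wise. Send an
independent instance of $V_{\mathbf d}$ for each library, and send the requested segments
of all leftover copies uncoded. By \eqref{eq:Vd},
\[
I(\bF;V\mid\bD)\le\big(\cT C_s(\bR)+\xi/2\big)B\,\EE\sum_{\mathbf d}u_{\mathbf d}
+K'B\Big(u-\EE\sum_{\mathbf d}u_{\mathbf d}\Big).
\]
As $u\to\infty$, the law of large numbers gives $u_{\mathbf d}/u\to Q(\mathbf d)$. The
claim follows for large $u$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:LWG}}
Apply Lemma~\ref{lem:reduce} with $K'=s$ and $Q$ uniform. The result is a shared-link
system with load at most $\cT C_s(\bR)+\xi$. Theorem~\ref{thm:link} holds for any number
of segments, so letting $\xi\to0$ gives the lower bound in \eqref{eq:main}.

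For Corollary~\ref{cor:LWG}, append the users' error patterns to the update message, as in
the proof of Lemma~\ref{lem:reduce}. This gives a shared-link system with $b=1$ whose load
exceeds the update rate by $o(1)$ as $n\to\infty$. Theorem~\ref{thm:link} gives the lower
bound, and Section~\ref{sec:ach} gives the upper bound.

\subsection{Proof of Theorem~\ref{thm:small}}
We merge users so as to reach a fixed cache fraction $\mu_0=\epsilon/4$. Let
$c_0=c(\mu_0,1/2)$ be the constant of Theorem~\ref{thm:link}, and put
$K_0=\lceil2^{c_0b}\rceil$. Taking $c=c_0+1$ ensures $\mu N\ge K_0$ and $\mu s\ge K_0$.
Set
\[
N'=\lceil\mu N/\mu_0\rceil\ge K_0,\qquad g=\lfloor N/N'\rfloor.
\]
Then $gK_0\le\mu_0K_0/\mu\le s$. Using $\mu N\ge1$ and $\mu\le\mu_0^2$,
\[
\mu g\ge\frac{\mu_0}{1+\mu_0/(\mu N)}-\mu\ge\mu_0(1-\epsilon/2).
\]

Choose $g$ disjoint groups of $N'$ files, and form $K_0$ coalitions of $g$ users. In every
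segment, let the $x$-th member of each coalition request an independent uniform file from
the $x$-th group. Apply Lemma~\ref{lem:reduce} to this demand law. Fix the unused files to
a value at which the conditional information between $V$ and the library, given $\bD$, is
at most its average. That average is at most $I(\bF;V\mid\bD)$.

Now regard the $g$ groups as one library of $N'$ files with $gn'$ segments each, and regard
each coalition as one user. A coalition's cache has entropy at most
$g\mu Nn'b\le\mu_0N'(gn'b)$. We have thus obtained a shared-link system with cache
fraction $\mu_0$ and load at most $(\cT C_s(\bR)+\xi)/g$. Theorem~\ref{thm:link} and
$\xi\to0$ give
\[
\mu\,\cT C_s(\bR)\ge\mu g\Big(\frac1{\mu_0}-2\Big)\ge(1-\epsilon/2)^2\ge1-\epsilon.
\]
This completes the proof.

\section{Conclusion}
We showed that in large networks no code improves on the coded multicasting load
$1/\mu-1$ by more than half a file, asymptotically, if users may switch files between
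segments or if the placement is segment-wise. In these settings the factor of two for
small caches is a weakness of earlier converse bounds, and not a gain available to better
codes. With many users on the weakest channel, the conclusion extends to the GBC with
mixed traffic at every SNR.

Two questions remain. The half file arises from the probes, which disclose segments that
later rounds still request, and a finer analysis may remove it. The more important
question concerns static demands with unrestricted placement. Our proof needs the summary
$\Xi_t$ to be short compared with the demands, and this fails when segments are as long as
files. It does show that any code that keeps a constant-factor advantage over
\eqref{eq:MN} in the regime of Theorem~\ref{thm:small} must code jointly over segments of
unbounded length.

\appendix
\section*{Appendices}
\section{Proof of Lemma~\ref{lem:fresh}}
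\label{app:fresh}
Write $\iota=I(C;\bF,Z)$. Let $D_i$ be the $i$-th entry of $D$, and put $G_i=F_{i,D_i}$
and $Z_i=(Z,D_{<i},G_{<i})$.

\subsection{Removing $C$}
Let $\theta_i=I(\bF;C\mid Z_i,D_i)$ for $i\le n$, and let $\theta_{n+1}=0$. Since
$D_{i+1}$ is a function of $C$,
\[
\theta_i=I(G_i;C\mid Z_i,D_i)+I(\bF;C\mid Z_{i+1})\ge I(G_i;C\mid Z_i,D_i)+\theta_{i+1}.
\]
Also $\theta_1\le\iota$. Therefore
\begin{equation}
\label{eq:removeC}
H(F[D]\mid Z,C)=\sum_iH(G_i\mid Z_i,C)\ge\sum_iH(G_i\mid Z_i,D_i)-\iota.
\end{equation}

\subsection{Making the index independent}
Let $\iota_i=I(D_i;\bF,Z_i)$. The entries of $D$ are independent, so
$\sum_i\iota_i=I(D;\bF,Z)\le\iota$. Fix $i$. Let $\mathbb P$ be the law of
$(G_i,Z_i,D_i)$. Let $\mathbb P'$ be its law when $D_i$ is replaced by an independent
uniform index, also in the definition of $G_i$. By data processing, the divergence of
$\mathbb P$ from $\mathbb P'$ is at most $\iota_i$ bits.

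Put $Y=-\log\mathbb P'(G_i\mid Z_i,D_i)\ge0$. Then
\[
H(G_i\mid Z_i,D_i)\ge\EE_{\mathbb P}Y-\iota_i,\qquad
\EE_{\mathbb P'}Y=\frac1N\sum_mH(F_{i,m}\mid Z_i).
\]
We have $\mathbb P'(Y>b+x)\le2^{-x}$ for $x\ge0$, and hence
$\EE_{\mathbb P'}Y^2\le(b+3)^2\le16b^2$. For $y>0$, the Donsker--Varadhan inequality and
$e^{-x}\le1-x+x^2/2$ for $x\ge0$ give
\[
-y\,\EE_{\mathbb P}Y\le\iota_i\ln2+\ln\EE_{\mathbb P'}e^{-yY}
\le\iota_i\ln2-y\,\EE_{\mathbb P'}Y+8y^2b^2.
\]
Optimizing over $y$,
\[
\EE_{\mathbb P}Y\ge\EE_{\mathbb P'}Y-5b\sqrt{\iota_i}
\ge\EE_{\mathbb P'}Y-\frac b\ell-7b\ell\,\iota_i.
\]
Finally, $Z_i$ is a function of $Z^+$, so
$H(F_{i,m}\mid Z_i)\ge H(F_{i,m}\mid Z^+)$. Summing over $i$ and using
\eqref{eq:removeC} gives
$H(F[D]\mid Z,C)\ge e(Z^+)-B/\ell-(2+7b\ell)\iota$, which proves the lemma.

\section{Proof of Lemma~\ref{lem:channel}}
\label{app:channel}
Fix the demands, and let $\Theta_k=(\bF,W_1,\ldots,W_k)$. For $k\ge s$, define
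$p_k\in[0,1]$ by
\[
h(Y_k^T\mid\Theta_k)=T\log\big(\pi e(1+\SNR_kp_k)\big).
\]
All caches are functions of $\bF$, and the outputs of users $1,\ldots,s$ are
stochastically degraded versions of $Y_s^T$. Fano's inequality therefore gives
\begin{equation}
\label{eq:weak}
I(\bF;Y_s^T)+T\sum_{k\le s}R_k-o(T)\le I(\Theta_s;Y_s^T)
\le T\log\frac{1+\SNR_s}{1+\SNR_sp_s}.
\end{equation}
For $k>s$, the conditional entropy power inequality \cite{Bergmans74,EGK11} gives
\[
h(Y_k^T\mid\Theta_{k-1})\le T\log\big(\pi e(1+\SNR_kp_{k-1})\big).
\]
By Fano's inequality again,
\[
TR_k-o(T)\le I(W_k;Y_k^T\mid\Theta_{k-1})\le T\log\frac{1+\SNR_kp_{k-1}}{1+\SNR_kp_k}.
\]
Since $p_K\ge0$, backward induction shows that the left-hand side of
\eqref{eq:recursion} is at least its right-hand side, up to $o(1)$. Substituting in
\eqref{eq:weak} gives $I(\bF;Y_s^T)\le T\big(C_s(\bR)+o(1)\big)$. The error terms are
uniform in the demands, and $T/B\to\cT$. This proves the lemma.

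\begin{thebibliography}{99}
\bibitem{MN14} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.
\bibitem{MN15} M.~A. Maddah-Ali and U.~Niesen, ``Decentralized coded caching attains
order-optimal memory-rate tradeoff,'' \emph{IEEE/ACM Trans. Netw.}, vol.~23, no.~4, 2015.
\bibitem{Wan16} K.~Wan, D.~Tuninetti, and P.~Piantanida, ``On the optimality of uncoded
cache placement,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2016.
\bibitem{Yu18} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``The exact rate-memory
tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64,
no.~2, 2018.
\bibitem{Chen16} Z.~Chen, P.~Fan, and K.~B. Letaief, ``Fundamental limits of caching:
Improved bounds for users with small buffers,'' \emph{IET Commun.}, vol.~10, no.~17, 2016.
\bibitem{Tian18} C.~Tian and J.~Chen, ``Caching and delivery via interference
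elimination,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~3, 2018.
\bibitem{Gomez18} J.~G\'omez-Vilardeb\'o, ``Fundamental limits of caching: Improved bounds
with coded prefetching,'' arXiv:1612.09071.
\bibitem{Yu19} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the
rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf.
Theory}, vol.~65, no.~1, 2019.
\bibitem{Joudeh20} H.~Joudeh, E.~Lampiris, P.~Elia, and G.~Caire, ``Fundamental limits of
wireless caching under mixed cacheable and uncacheable traffic,'' arXiv:2002.07691.
\bibitem{WLG16} C.-Y. Wang, S.~H. Lim, and M.~Gastpar, ``Information-theoretic caching:
Sequential coding for computing,'' arXiv:1504.00553.
\bibitem{LWG17} S.~H. Lim, C.-Y. Wang, and M.~Gastpar, ``Information theoretic caching:
The multi-user case,'' arXiv:1604.02333.
\bibitem{ZY98} Z.~Zhang and R.~W. Yeung, ``On characterization of entropy function via
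information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~4, 1998.
\bibitem{Austin20} T.~Austin, ``Multi-variate correlation and mixtures of product
measures,'' \emph{Kybernetika}, vol.~56, no.~3, 2020.
\bibitem{GV05} D.~Guo and S.~Verd\'u, ``Randomly spread CDMA: Asymptotics via statistical
physics,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~6, 2005.
\bibitem{Baranyai75} Z.~Baranyai, ``On the factorization of the complete uniform
hypergraph,'' in \emph{Infinite and Finite Sets}, North-Holland, 1975.
\bibitem{CGFS86} F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer, ``Some
intersection theorems for ordered sets and graphs,'' \emph{J. Combin. Theory Ser. A},
vol.~43, 1986.
\bibitem{Maurer03} A.~Maurer, ``A bound on the deviation probability for sums of
non-negative random variables,'' \emph{J. Inequal. Pure Appl. Math.}, vol.~4, no.~1, 2003.
\bibitem{Bergmans74} P.~P. Bergmans, ``A simple converse for broadcast channels with
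additive white Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, no.~2, 1974.
\bibitem{EGK11} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge
University Press, 2011.
\end{thebibliography}
\end{document}
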